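\documentclass{amsart}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{definition}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mac}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\into}{\hookrightarrow}
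\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sheafext}{\mathcal{E}\kern-.5pt xt}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ch}{CC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\supp}{supp}

\title[Quot schemes of singular sheaves on threefolds]{Virtual invariants of Quot schemes of points of singular sheaves on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a deformation invariant virtual class of dimension zero on the Quot scheme of points of every coherent sheaf of homological dimension at most one on a smooth projective $3$-fold, in particular of every reflexive sheaf. We compute its image in the rational Chow group of the symmetric product. This extends and refines Mizyuk's formula for locally free sheaves, and new factors appear in ranks $0$, $1$ and $2$. We also classify the coherent sheaves of positive rank to which Mizyuk's almost perfect obstruction theory extends, and show that this theory need not come from a perfect one. The computation is reduced by polynomiality to sheaves with generic singularities, where it is carried out with characteristic cycles.
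\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $Y$ is a smooth connected complex projective $3$-fold with canonical bundle $\omega$. For a coherent sheaf $F$ on $Y$, the scheme $\Quot_Y(F,n)$ parametrizes the sequences $[S\into F\onto Q]$ with $Q$ of length $n$. When $F$ is locally free of rank $r$, Mizyuk \cite[Theorems 1.1 and 1.2]{Miz} equipped it with an almost perfect obstruction theory of virtual dimension zero and proved Ricolfi's conjecture
\begin{equation}\label{miz}
\sum_{n\ge0}q^n\deg[\Quot_Y(F,n)]^{\vir}=\Mac((-1)^rq)^{r\int_Yc_3(T_Y\otimes\omega)},
\end{equation}
where $\Mac(q)=\prod_{m\ge1}(1-q^m)^{-m}$.

The obstruction space of this theory is $\Ext^3(Q,S)$. Its obstruction classes are the images under $\Ext^2(Q,Q)\to\Ext^3(Q,S)$ of the obstructions to deforming $Q$. This recipe makes sense for every $F$, and we call an obstruction theory of virtual dimension zero \emph{natural} if it follows it (Definition~\ref{natural}). Our first result says exactly how far the recipe goes.

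\begin{theor}[Theorems \ref{exist}, \ref{converse} and \ref{nopot}]\label{main1}
Let $F$ be a coherent sheaf of rank $r>0$ on $Y$. The schemes $\Quot_Y(F,n)$ have natural almost perfect obstruction theories for all $n$ if and only if one of the following holds:
\begin{enumerate}
\item $F$ is locally free;
\item $r=2$, and at each point where $F$ is not locally free it is the cokernel of $(x_1,x_2,x_3)^t\colon\oo\to\oo^3$ for local coordinates $x_i$ centred at that point;
\item $F=I_C\otimes L$ for a line bundle $L$ and a smooth, possibly disconnected, curve $C$.
\end{enumerate}
The word ``almost'' cannot be removed: for all $Y$ and all $r,n\ge2$, the scheme $\Quot_Y(\oo_Y^r,n)$ has no natural perfect obstruction theory.
\end{theor}

The virtual class exists in much greater generality than the obstruction theory. Recall that $F$ has \emph{homological dimension at most one} if it has a resolution $0\to E_1\to E_0\to F\to0$ by vector bundles. This holds for reflexive sheaves, ideal sheaves of Cohen--Macaulay curves and line bundles on arbitrary divisors.

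\begin{theor}[Theorem \ref{classthm}]\label{main2}
For every coherent sheaf $F$ of homological dimension at most one there is a canonical class
\[
[\Quot_Y(F,n)]^{\vir}\in A_0(\Quot_Y(F,n)).
\]
It is invariant under deformations of $(Y,F)$. For the sheaves listed in Theorem~\ref{main1} it is the virtual class of the natural almost perfect obstruction theory.
\end{theor}

The scheme $\Quot_Y(F,n)$ is the zero locus of a section of a vector bundle on $\Quot_Y(E_0,n)$. The virtual class of the latter has dimension zero and cannot be cut down further. We cut down instead the higher-dimensional parts of the Segre class of its obstruction cone.

We compute these classes as zero-cycles. Let $\rho\colon\Quot_Y(F,n)\to\Sym^nY$ be the support morphism, and define $\Delta_m\colon Y\to\Sym^mY$ by $y\mapsto my$. Addition of cycles makes $\prod_nA_0(\Sym^nY)_\QQ\,q^n$ a commutative ring. For a power series $A(q)=\exp(\sum_{m\ge1}a_mq^m)$ and $\gamma\in A_0(Y)$, put
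\begin{equation}\label{power}
A(q)^\gamma\coloneqq\exp\Big(\sum_{m\ge1}a_mq^m\Delta_{m*}\gamma\Big).
\end{equation}
Taking degrees turns this into the ordinary power $A(q)^{\deg\gamma}$.

\begin{theor}[Theorem \ref{general}]\label{main3}
Let $F$ have rank $r\ge0$ and homological dimension at most one. Then
\begin{multline*}
\sum_{n\ge0}q^n\rho_*[\Quot_Y(F,n)]^{\vir}\\
=\Mac((-1)^rq)^{r\,c_3(T_Y\otimes\omega)}\cdot
\begin{cases}
1&r\ge3,\\
(1+q)^{c_3(F)}&r=2,\\
(1+q)^{c_3(F)+c_1(F)c_2(F)}&r=1,\\
\big(\prod_{m\ge1}(1-q^m)^{-1}\big)^{c_1(F)^3+c_1(F)c_2(Y)}&r=0.
\end{cases}
\end{multline*}
\end{theor}

For $r>0$ the map $\rho_*$ is an isomorphism on $A_0(-)_\QQ$ (Lemma~\ref{zerocycles}), so the formula determines the virtual class itself up to torsion. Theorem~\ref{main2} has no extension to homological dimension two that respects natural obstruction theories (Remark~\ref{hd2}).

The proof of Theorem~\ref{main3} has two parts. For sheaves with generic singularities, we push the obstruction cone forward to a cycle in a vector bundle over $\Sym^nY$. This cycle lies in a closed subset of its own dimension, so it can be computed locally on $\Sym^nY$. Locally $\omega$ is trivial, and the cycle is determined by the Behrend function. The general case follows because both sides of the formula are polynomial in $k$ when $E_1$ is replaced by $E_1(-k)$. We do not use \eqref{miz}, so we also obtain a proof of it without degenerations or cobordism.

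\subsection{Related work}
For $r=1$, formula \eqref{miz} is due to Li \cite{Li} and Levine--Pandharipande \cite{LP}, and to Behrend--Fantechi \cite{BF08} in the Calabi--Yau case. Higher rank cases preceding \cite{Miz} are in \cite{Ric20,FMR}. These results concern degrees. For Hilbert schemes of Calabi--Yau $3$-folds, a Chern class version on the symmetric products is given in \cite{CMOSY}.

For torsion-free $F$ of homological dimension at most one, Gholampour--Kool \cite{GK} related the Euler characteristics of the Quot schemes of $F$ and of $\sheafext^1(F,\oo_Y)$. Beentjes--Ricolfi \cite{BR} proved a Behrend-weighted version for stable sheaves on Calabi--Yau $3$-folds, and Proposition~\ref{behrend} uses the Hall algebra argument of these two papers. For ideal sheaves of smooth curves, the weighted Euler characteristics were found in \cite{Ric18}. Davison--Ricolfi \cite{DR} gave a critical structure in the case of a line in $\aff^3$. Our factor in rank one is the stable pairs contribution of a smooth curve \cite{PT}. In rank zero, the degree formula for a line bundle on a smooth surface is the formula of Carlsson--Okounkov \cite{CO}.

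Almeida--Bignami--Jardim--Ricolfi \cite[Remark 5.6]{ABJR} consider the reflexive sheaves $R$ on $\PP^3$ resolved by $\oo(-2)\to\oo(-1)^3$. They ask for a virtual class on $\Quot_{\PP^3}(R,n)$ and for its relation to Mizyuk's class. Theorem~\ref{main1} gives such a class, through an almost perfect obstruction theory rather than the perfect one they suggest. Proposition~\ref{slice} gives the relation, and the series of degrees is $(1+q)\Mac(q)^{-40}$.

Our method rests on Behrend's microlocal description of obstruction cones \cite{Beh}. The use of Segre classes goes back to Siebert \cite{Sie}, and Lemma~\ref{support} is an elementary instance of the cosection principle of Kiem--Li \cite{KL}.

\subsection{Plan of the paper}
Section~\ref{s2} states the results that we quote. Section~\ref{s3} constructs critical charts, and Section~\ref{s4} proves Theorem~\ref{main1}. The virtual class is defined in Section~\ref{s5}. It is computed for generic singularities in Section~\ref{s6} and in general in Section~\ref{s7}. The appendix contains two elementary lemmas.

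\subsection{Conventions and notations}
Schemes are separated and of finite type over $\CC$. Pullbacks from $Y$ to a product $Y\times Z$ are omitted, and $\pi\colon Y\times Z\to Z$ is the projection. We write $\{\alpha\}_0$ for the zero-dimensional part of a cycle class, $\mathbb{L}_X$ for the truncated cotangent complex and $\nu_X$ for the Behrend function. Obstruction classes are compared up to a universal sign, which does not affect cones.

A \emph{two-term complex} is an object $\bF$ of the derived category of $Y$ that has a presentation $[\varphi\colon E_1\to E_0]$ by vector bundles in degrees $-1$ and $0$. We put $e_i=\rk E_i$, $r=e_0-e_1\in\mathbb{Z}$ and $F=h^0(\bF)$. Sheaves of homological dimension at most one are the case where $\varphi$ is injective.

\section{Background material}\label{s2}

\subsection{Obstruction theories and cones}
A \emph{lifting problem} for a scheme $X$ consists of a morphism $g\colon T\to X$ with $T$ affine and a square-zero extension $T\subset T'$ with ideal $J$. A perfect obstruction theory (POT) with obstruction sheaf $Ob$ assigns to it a class in $g^*Ob\otimes J$, which vanishes if and only if $g$ extends to $T'$ \cite{BF97}. If $X=\Crit(f)$ for a function $f$ on a smooth scheme $M$, the Hessian of $f$ defines the \emph{critical} POT. It has $Ob=\Omega_X$, and the obstruction class is the image of $g'^*df$ for any extension $g'\colon T'\to M$ of $g$.

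An almost perfect obstruction theory (APOT) \cite{KS} consists of a coherent sheaf $Ob$ and of POTs on the members of an \'etale cover, with obstruction sheaves identified with $Ob$. On overlaps these POTs must be \'etale locally isomorphic, compatibly with the maps to $\mathbb{L}_X$ and with the identifications.

A \emph{cone} $\fc$ in a coherent sheaf $\mathcal G$ assigns a closed subcone $C_E\subset E$ to each \'etale locally defined surjection $E\to\mathcal G$ from a vector bundle. We require that $C_{E'}$ be the preimage of $C_E$ under every map $E'\to E$ over $\mathcal G$. Cones can be restricted to closed subschemes. If $X$ is quasi-projective, choose a global surjection $E\to\mathcal G$ and put
\[
\alpha(\fc)\coloneqq c(E)\cap s(C_E)\in A_*(X).
\]
This is independent of $E$ by \cite[Example 4.1.6]{Ful}.

For an APOT of virtual dimension zero, the obstruction cones of the charts glue to a cone $\fc_X$ in $Ob$ with $C_E$ of pure dimension $\rk E$ \cite{KS}. Write $\alpha_X=\alpha(\fc_X)$. By \cite[Example 4.1.8]{Ful},
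\[
[X]^{\vir}=0_E^![C_E]=\{\alpha_X\}_0.
\]
For a critical POT and $E=\Omega_M|_X$, the cone $C_E$ is the normal cone $C_{X/M}$, embedded by $df$.

\subsection{Characteristic cycles}
The Behrend function is multiplicative in products, and a smooth pullback of relative dimension $d$ multiplies it by $(-1)^d$ \cite{Beh}. It depends only on the analytic germ \cite[Section 4]{JS}. The characteristic cycle of a constructible function on a smooth scheme $M$ is normalized by $\Ch(\mathrm{Eu}_V)=(-1)^{\dim V}[T_V^*M]$.

\begin{prop}[{\cite[Section 4]{Beh}}]\label{lagr}
Suppose that a cone in $\Omega_X$ is \'etale locally the cone of a critical POT. For any closed embedding of $X$ in a smooth scheme $M$, and $E=\Omega_M|_X$, we have $[C_E]=\Ch(\nu_X)$.
\end{prop}

\begin{prop}[{\cite{Ken}, \cite[Proposition 3.46]{MS}}]\label{push}
Let $g\colon M\to A$ be a proper morphism of smooth varieties, with associated maps $dg\colon g^*T^*A\to T^*M$ and $p\colon g^*T^*A\to T^*A$. For a constructible function $\psi$ on $M$, the class $p_*dg^!\Ch(\psi)$ is supported on a set of dimension at most $\dim A$, and it equals the cycle $\Ch(g_*\psi)$.
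\end{prop}

\subsection{The Hall algebra}
Let $Y$ be a quintic $3$-fold and $\fM=\coprod_n\fM_n$ the stack of zero-dimensional sheaves on it. Consider the motivic Hall algebra of $\fM$, completed with respect to length. In a product $a*b$ the subsheaf comes from $a$. The \emph{regular} elements are those spanned by varieties over $\fM$. The element $\one=[\fM\to\fM]$ is invertible. Since the Euler form vanishes on $\fM$, results of Joyce and Joyce--Song take the following form.

\begin{prop}[{\cite[Sections 5 and 6]{Bri}}]\label{hall}
The regular elements form a subalgebra, on which $I[T\to\fM_n]=\chi(T,\nu_\fM)\,t^n$ defines a ring homomorphism. If $a$ is regular, then $\one*a*\one^{-1}$ is regular and has the same image under $I$.
\end{prop}

\section{The obstruction theory locally}\label{s3}

\subsection{Natural obstruction classes}\label{classes}
Let $F$ be any coherent sheaf and $Z=\Quot_Y(F,n)$. Let $0\to\sss\to F\to\qq\to0$ be the universal sequence. Put $\vv=\pi_*\qq$ and $\qq^D=\sheafext^3(\qq,\omega)$, so that $\pi_*\qq^D=\vv^\vee$. Derivations from $\oo_Z$ to a module $J$ correspond to elements of $\Hom(\sss,\qq\otimes J)=\Hom(\pi_*(\sss\otimes\qq^D),J)$. Hence, as in \cite{Lehn},
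\begin{equation}\label{obdef}
\Omega_Z=\pi_*(\sss\otimes\qq^D),\qquad Ob_Z\coloneqq\sheafext^3_\pi(\qq,\sss)=\pi_*(\sss\otimes\qq^D\otimes\omega^{-1}).
\end{equation}
These expressions commute with base change. A trivialization of $\omega$ on an open set $U\subset Y$ identifies $Ob_Z$ with $\Omega_Z$ over $\rho^{-1}(\Sym^nU)$.

Given a lifting problem for $Z$, the obstruction to extending $\qq_T$ flatly over $T'$ lies in $\Ext^2(\qq_T,\qq_T\otimes J)$. Let $\ob$ be its image in $\Ext^3(\qq_T,\sss_T\otimes J)=g^*Ob_Z\otimes J$.

\begin{definition}\label{natural}
A POT or APOT on $Z$ is \emph{natural} if it has virtual dimension zero, its obstruction sheaf is $Ob_Z$, and its obstruction classes are the classes $\ob$.
\end{definition}

By Lemma~\ref{glue}, natural theories are locally isomorphic and have the same cone. Mizyuk's APOT is natural. Indeed, by \cite[Section 3]{Miz} its classes are the images of the standard ones under $\Ext^1(S,Q)\to\Ext^2(Q,Q)\to\Ext^3(Q,S)$, and the first map sends the standard class to the obstruction to deforming $Q$.

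We need $\ob$ in coordinates $x_1,x_2,x_3$ near the support, with $\omega$ trivialized by $dx=dx_1\wedge dx_2\wedge dx_3$. In a local frame of $\vv$, the $x_i$ act by commuting matrices $A_i$. The groups $\Ext^*(\qq_T,\qq_T\otimes J)$ are computed by the Koszul complex of the operators $[A_i,-]$. The Yoneda product and the Serre trace are induced by the product and the trace of matrices.

The obstruction to extending $\qq_T$ is the cocycle $([A_i',A_j'])$, where the $A_i'$ are arbitrary lifts to $T'$. A derivation $\xi$ of $\oo_Z$, viewed as a map out of $\sss$, pushes the universal sequence out to the extension with cocycle $(\xi A_i)$. Therefore
\begin{equation}\label{pairing}
\langle\ob,\xi\rangle=\tr\big((\xi A_1)[A_2',A_3']+(\xi A_2)[A_3',A_1']+(\xi A_3)[A_1',A_2']\big).
\end{equation}

\subsection{The local models}
A \emph{model} is a map $\varphi\colon\oo^{e_1}\to\oo^{e_0}$ on $\aff^3$ that is the direct sum of an identity map and one of the following:
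\begin{itemize}
\item[(a)] $0\to\oo^r$ or $\oo^{-r}\to0$, in which case we put $c=0$;
\item[(b)] $(x_1,\dots,x_c)^t\colon\oo\to\oo^c$, with $1\le c\le3$;
\item[(c)] $(x_1,\dots,x_c)\colon\oo^c\to\oo$, with $1\le c\le3$.
\end{itemize}

\begin{definition}
A two-term complex is \emph{transverse} if, near every point of $Y$, the map $\varphi$ is isomorphic to the pullback of a model under an \'etale map to $\aff^3$.
\end{definition}

This is independent of the presentation, by the uniqueness of minimal free resolutions. For a transverse complex, the locus $\Sigma$ where $\varphi$ does not have maximal rank is smooth of codimension $|r|+1$, and it is empty if $|r|\ge3$. The transverse sheaves of positive rank are exactly those listed in Theorem~\ref{main1}.

Fix a model with cokernel $F$. Consider the tuples $(A_1,A_2,A_3,v_1,\dots,v_{e_0})$ of $n\times n$ matrices and of vectors that generate $\CC^n$ under them. Their quotient $M$ by $GL_n$ is smooth. By \cite[Theorem 2.6]{BR},
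\[
X\coloneqq\Quot_{\aff^3}(\oo^{e_0},n)=\Crit(f)\subset M,\qquad f=\tr A_1[A_2,A_3].
\]
The model defines a section $s$ of $\vv^{e_1}$ on $M$. The identity summand contributes components of the form $v_j$. The remaining components are $\sum_{i\le c}A_iv_i$ in case (b), and $A_1v_1,\dots,A_cv_1$ in case (c). Let $M'$ be the zero scheme of $s$. Then $Z\coloneqq\Quot_{\aff^3}(F,n)$ equals $X\cap M'$.

\begin{prop}\label{model}
The following hold near every point $z\in Z$.
\begin{enumerate}
\item $M'$ is smooth, and there is an analytic isomorphism $M\simeq M'\times\DD$, with $\DD$ a polydisc of dimension $e_1n$, under which $M'=M'\times0$ and $f$ is pulled back from $M'$. In particular $Z=\Crit(f|_{M'})$ and $X\simeq Z\times\DD$.
\item The critical POT of $f|_{M'}$ is natural, when $Ob_Z$ is identified with $\Omega_Z$ by $dx$.
\item For $j>c$, the translations $A_j\mapsto A_j+t\cdot\mathrm{id}$ preserve $M'$ and $f$.
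\end{enumerate}
\end{prop}

\begin{proof}
Consider two kinds of vector fields on $M$:
\begin{itemize}
\item[(I)] $\dot v_j=w(A_1,A_2,A_3)v_l$, where $w$ is a word;
\item[(II)] $\dot A_i=D^k$, where $i\le c$, $k\ge0$ and $D$ is a linear combination of the $A_j$ with $j>c$.
\end{itemize}
All other variables are kept fixed. Fields of type (I) annihilate $f$. A field of type (II) sends $f$ to $\pm\tr D^k[A_j,A_l]$, where $\{i,j,l\}=\{1,2,3\}$. This vanishes because $D$ is a linear combination of $A_j$ and $A_l$.

We claim that the derivatives of $s$ along these fields span $\vv^{e_1}|_z$. Fields of type (I) vary each component coming from the identity summand arbitrarily, and leave the others fixed. In case (b), they also vary $\sum A_iv_i$ by any element of $\sum_{i\le c}A_i\CC^n$. The matrices commute at $z$, and powers of linear forms span all polynomials. So the quotient of $\CC^n$ by this subspace is spanned by the vectors $D^kv_i$, which are the derivatives along fields of type (II). In case (c) we have $A_1=\dots=A_c=0$ at $z$. The vectors $D^kv_1$ then span $\CC^n$, and fields of type (II) place them in any chosen component. This proves the claim.

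Thus $M'$ is smooth of codimension $e_1n$ at $z$, and $e_1n$ of the fields span a complement to $T_zM'$. Composing their flows gives the isomorphism in (1). The right side of \eqref{pairing} is the pairing of $g'^*df$ with $\xi$, which gives (2). Statement (3) is clear from the formulas for $s$ and $f$.
\end{proof}

\subsection{Charts}\label{charts}
Let $\bF$ be transverse, and put $Z=\Quot_Y(F,n)\subset X=\Quot_Y(E_0,n)$. Fix $b=\sum m_iy_i\in\Sym^nY$, with the $y_i$ distinct. There are an affine open set $U$ containing all $y_i$ and an \'etale map $x\colon U\to\aff^3$ such that $x_1,\dots,x_{|r|+1}$ generate the ideal of $\Sigma$ at each $y_i\in\Sigma$. To find them, choose functions with prescribed differentials at the $y_i$, taking the first $|r|+1$ in the ideal of $\Sigma$ if $\Sigma\ne\emptyset$. After row and column operations, $\varphi$ is the pullback under $x$ of a model on a neighbourhood $U_i\subset U$ of $y_i$.

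Consider the open subscheme of $\prod_i\Quot_{U_i}(E_0,m_i)$ where the supports are pairwise disjoint and $x$ is injective on each of them. It is \'etale over both $X$ and $\prod_i\Quot_{\aff^3}(\oo^{e_0},m_i)$, since deformations of a quotient involve only the formal neighbourhood of its support. For the same reason, these maps respect the subschemes defined by $\varphi$ and the constructions of Section~\ref{classes}, which are direct sums over $i$. The image in $X$ contains the fibre over $b$.

We call this a \emph{chart at $b$}. Proposition~\ref{model} holds in a chart, with $M$ and $M'$ the products of the corresponding spaces and $f$ the sum of the functions.

\section{Natural almost perfect obstruction theories}\label{s4}

\begin{theor}\label{exist}
If $\bF$ is transverse, then $\Quot_Y(F,n)$ has a natural APOT for every $n$.
\end{theor}

\begin{proof}
The charts form an \'etale cover, and they carry natural POTs by Proposition~\ref{model}(2). Lemma~\ref{glue} supplies the isomorphisms on overlaps.
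\end{proof}

\subsection{The converse}

\begin{theor}\label{converse}
Let $F$ be a coherent sheaf of rank $r>0$. If $\Quot_Y(F,n)$ has a natural APOT for $n=1$ and $n=2$, then $F$ has homological dimension at most one and is transverse.
\end{theor}

\begin{proof}
Sheaves of length one are unobstructed. So all classes $\ob$ vanish on $\Quot_Y(F,1)=\PP(F)$, and $\PP(F)$ is smooth. Its fibres over $Y$ are nonempty projective spaces. Hence it is integral, of dimension $r+2$.

Let $y$ be a point where $F$ is not locally free, with maximal ideal $\fm$. Take a sequence $0\to K\to\oo^\mu\to F\to0$ near $y$ with $K\subset\fm\oo^\mu$. Then $\PP(F)\subset Y\times\PP^{\mu-1}$ is cut out by the forms $\sum k_iT_i$ with $k\in K$. It contains the fibre $\Pi=\PP^{\mu-1}$ over $y$ as a proper subvariety. So $\mu$ is $r+1$ or $r+2$.

Suppose that $\mu=r+1$. Then $K=\mathfrak a\cdot u$ for an ideal $\mathfrak a$ and a vector $u$ with coprime entries. The integral divisor $\PP(F)$ contains the divisor $\sum u_iT_i=0$, so they are equal and $\mathfrak a=\oo$. Smoothness along $\Pi$ says that the $du_i$ are linearly independent at $y$. This is model (b).

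It remains to exclude $\mu=r+2$. In that case $\Pi$ is a divisor with ideal $\fm\oo_{\PP(F)}$. Let $\oo(d)$ be its conormal bundle, and let $K_1\subset(\fm/\fm^2)^\mu$ be the space of linear parts of $K$. There is an exact sequence
\[
K_1\otimes\oo_\Pi(-1)\to\fm/\fm^2\otimes\oo_\Pi\to\oo_\Pi(d)\to0.
\]
If $d=0$, a single $x\in\fm$ generates the ideal of $\Pi$ near $\Pi$. As $\PP(F)\to Y$ is proper and surjective, $y$ would be an isolated zero of $x$, which is absurd. So $d>0$. Since three sections generate $\oo(d)$, we get $\Pi=\PP^2$. The three sections form a regular sequence and have a nonzero linear syzygy, so $d=1$.

Choose coordinates with $x_i\mapsto T_i$, and let $\epsilon_1,\epsilon_2,\epsilon_3$ be the basis of $\oo^3$. Then $K_1$ lies in the span $H^0(\Omega_{\PP^2}(2))$ of the three vectors $x_i\epsilon_j-x_j\epsilon_i$. It generates the nontrivial rank two bundle $\Omega_{\PP^2}(2)$, so it is the whole span.

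Now take the point $z=[F\onto\oo_y^2]$ of $\Quot_Y(F,2)$ at which $\epsilon_1,\epsilon_2$ map to a basis $v_1,v_2$ and $\epsilon_3$ maps to $v_3=0$. Along a tangent vector at $z$, the function $x_i$ acts by $tB_i$ modulo $t^2$. The triples that occur are those with $B_iv_j=B_jv_i$, that is,
\[
B_3=0,\qquad B_1v_2=B_2v_1.
\]
Take $B_1v_1=v_2$, $B_2v_2=v_1$ and $B_1v_2=B_2v_1=0$. Then $[B_1,B_2]\ne0$, so this tangent vector does not extend to $\CC[t]/t^3$. By \eqref{pairing}, its class $\ob$ pairs with any tangent vector $(\widetilde B_i)$ to $t^2\tr\widetilde B_3[B_1,B_2]=0$. So $\ob=0$, a contradiction.
\end{proof}

\subsection{Trivial bundles}

\begin{theor}\label{nopot}
For $r,n\ge2$, the scheme $X=\Quot_Y(\oo_Y^r,n)$ has no natural POT.
\end{theor}

\begin{proof}
Suppose that there is one, with dual complex $E_\bullet$ in degrees $0$ and $1$. Fix a set $\Gamma=\{y_2,\dots,y_n\}$ of distinct points. Define $g\colon Y\to X$ by sending $y$ to the quotient with
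\[
S=I_y\oplus I_\Gamma\oplus\oo^{r-2},\qquad Q=\oo_y\oplus\oo_\Gamma.
\]
On $Y^\circ=Y\setminus\Gamma$, the cohomology sheaves $h^0$ and $h^1$ of $g^*E_\bullet$ are vector bundles with fibres $\Hom(S,Q)$ and $\Ext^3(Q,S)$. The summands $\Hom(I_y,\oo_{y_2})$ and $\Ext^3(\oo_y,I_\Gamma)$ form the line bundles $\oo$ and $\omega^{-1}$. The complex $g^*E_\bullet$ defines a class in $\Ext^2_{Y^\circ}(h^1,h^0)$. Let
\[
\kappa\in\Ext^2_{Y^\circ}(\omega^{-1},\oo)=H^2(Y^\circ,\omega)
\]
be its component between these two summands. The exact sequence
\[
H^2(Y^\circ,\omega)\to\bigoplus_jH^3_{y_j}(\omega)\to H^3(Y,\omega)=\CC
\]
shows that the residues of $\kappa$ at the $y_j$ sum to zero.

By Lemma~\ref{glue}, the residue at $y_j$ can be computed from the Hessian in a chart at $\rho(g(y_j))$. For $j>2$ the two summands belong to different factors of the chart, so the residue is zero.

For $j=2$ both belong to the factor $\Quot_{\aff^3}(\oo^r,2)$. Put $y_2$ at the origin, normalize $v_1,v_2$ to be the standard basis, and write
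\[
A_i=\begin{pmatrix}p_i&a_i\\ b_i&p_i'\end{pmatrix},\qquad\text{so that}\qquad f=\det(p-p',a,b).
\]
The map $g$ is given by $p=x$, with all other coordinates zero. The pullback of the Hessian complex is therefore the sum of a complex with zero differential and two copies of the cross product $[\oo^3\xrightarrow{\times x}\oo^3]$.

Consider the copy that maps the $b$-directions to the duals of the $a$-directions. Its kernel is generated by $b=x$, which is the element $\pm1$ of $\Hom(I_y,\oo_{y_2})$. Away from the origin, its cokernel is trivialized by pairing with $a=x$. This vector is the element $\pm1$ of $\Hom(I_{y_2},\oo_y)$, the Serre dual of our summand of $h^1$. Hence, near $y_2$, the class $\kappa$ is $\pm dx$ times the class of the Koszul extension
\[
0\to\oo\to\oo^3\to\oo^3\to\oo\to0.
\]
Its image in $H^3_{y_2}(\omega)$ comes from a generator of $\Ext^3(\oo_{y_2},\omega)$, and so has nonzero residue. This is a contradiction.
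\end{proof}

\section{The virtual class of a two-term complex}\label{s5}

Let $\bF=[E_1\to E_0]$ be any two-term complex. The scheme $X=\Quot_Y(E_0,n)$ has a natural APOT, and hence a class $\alpha_X\in A_*(X)$. It carries two vector bundles of rank $e_1n$,
\[
N=\pi_*(E_1^\vee\otimes\qq),\qquad W=\pi_*(E_1\otimes\qq^D\otimes\omega^{-1})=\pi_*(E_1^\vee\otimes\omega\otimes\qq)^\vee.
\]
The composition $E_1\to E_0\to\qq$ is a section $s$ of $N$ with zero scheme $Z=\Quot_Y(F,n)$. Let $s^!\colon A_*(X)\to A_{*-e_1n}(Z)$ be its localized top Chern class.

\begin{definition}\label{classdef}
The virtual class of $Z$ associated with $\bF$ is
\[
[Z]^{\vir}_{\bF}\coloneqq\{c(W)^{-1}\cap s^!\alpha_X\}_0\in A_0(Z).
\]
\end{definition}

\begin{prop}\label{slice}
If $\bF$ is transverse, then $\alpha_Z=c(W)^{-1}\cap s^!\alpha_X$.
\end{prop}

\begin{proof}
Let $\sss_0$ be the kernel of $E_0\to\qq$ on $Y\times Z$. By \eqref{obdef}, the exact sequence $E_1\to\sss_0\to\sss\to0$ gives an exact sequence
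\[
W|_Z\to Ob_X|_Z\to Ob_Z\to0.
\]
In a chart, the second map is $\Omega_X|_Z\to\Omega_Z$. By Proposition~\ref{model}, analytically locally along $Z$ we have
\begin{equation}\label{product}
X=Z\times\DD,\qquad Ob_X=Ob_Z\boxplus\Omega_\DD,\qquad\fc_X=\fc_Z\times(\text{zero section}).
\end{equation}
The kernel of $Ob_X|_Z\to Ob_Z$ is thus locally the summand $\Omega_\DD|_0\otimes\oo_Z$, of rank $e_1n$. So $W|_Z$ maps isomorphically onto it.

By \eqref{product}, the section $s$ is regular on the projective completion of every cone $C_E$ of $\fc_X$. Since $s^!$ commutes with proper pushforward and Chern classes, it follows that $s^!\alpha_X=\alpha(\fc_X|_Z)$.

Now choose a surjection $E=E'\oplus W|_Z\to Ob_X|_Z$ from a vector bundle, extending the given map on $W|_Z$. Let $C$ and $C'$ be the cones in $E$ defined by $\fc_X|_Z$ and $\fc_Z$. By \eqref{product}, addition is an isomorphism $C\times_ZW|_Z\to C'$. Hence $s(C')=c(W)^{-1}\cap s(C)$ by \cite[Example 4.1.5]{Ful}. Multiplying by $c(E)$ gives the result.
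\end{proof}

\begin{theor}\label{classthm}
The class $[Z]^{\vir}_\bF$ has the following properties.
\begin{enumerate}
\item It does not depend on the presentation of $\bF$.
\item If $\bF$ is transverse, it is the virtual class of the natural APOT. In particular it is Mizyuk's class when $\bF$ is a locally free sheaf.
\item Let $\mathcal Y\to T$ be a smooth projective family of $3$-folds over a smooth curve, and let $[\mathcal E_1\to\mathcal E_0]$ be a complex of vector bundles on $\mathcal Y$ with cokernel $\mathcal F$. There is a class in $A_1(\Quot_{\mathcal Y/T}(\mathcal F,n))$ whose Gysin restriction to each fibre is the virtual class of the restricted complex.
\end{enumerate}
\end{theor}

Part (3) applies to any flat family of sheaves of homological dimension at most one. Indeed, the kernel of a surjection from a vector bundle onto such a family is locally free, and the resulting resolution stays exact on the fibres.

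\begin{proof}
Part (2) is the zero-dimensional part of Proposition~\ref{slice}.

For (1), any two presentations receive quasi-isomorphisms from a third one, obtained by truncating a common locally free resolution. By adding summands of the form $[E_1\xrightarrow{\mathrm{id}}E_1]$ we can make these maps termwise surjective. So consider a termwise surjective quasi-isomorphism $[E_1'\to E_0']\to[E_1\to E_0]$. Its kernel is $[G\xrightarrow{\mathrm{id}}G]$ for a vector bundle $G$.

On $X'=\Quot_Y(E_0',n)$, let $N',W',s'$ be the data of $[E_1'\to E_0']$, and let $N_G,W_G,s_G$ be those of $[G\to E_0']$. The latter complex is transverse with cokernel $E_0$, so Proposition~\ref{slice} gives
\[
\alpha_X=c(W_G)^{-1}\cap s_G^!\alpha_{X'}.
\]
On $X'$ we have $c(W')=c(W)c(W_G)$ and an exact sequence $0\to N\to N'\to N_G\to0$. The section $s'$ maps to $s_G$ and restricts to $s$ on $X$. Hence $s'^!=s^!s_G^!$ by \cite[Theorem 6.5]{Ful}, and
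\[
c(W')^{-1}\cap s'^!\alpha_{X'}=c(W)^{-1}\cap s^!\alpha_X.
\]

For (3), put $\mathcal X=\Quot_{\mathcal Y/T}(\mathcal E_0,n)$. Coordinates relative to $T$ give charts in which $\mathcal X$ is $\Crit(f)\times T$. Section~\ref{classes} and Lemma~\ref{glue} apply without change to lifting problems over $T$, with $\omega_{\mathcal Y/T}$ in place of $\omega$. So the relative critical POTs glue to a relative APOT. In each chart its cone $\fc$ is the product of the critical cone with $T$. The Gysin restriction of $\alpha(\fc)$ to a fibre $\mathcal X_t$ is therefore $\alpha_{\mathcal X_t}$. Gysin maps commute with each other and with Chern classes, so the one-dimensional part of $c(W)^{-1}\cap s^!\alpha(\fc)$ is the required class.
\end{proof}

\section{Computation of the virtual class in the transverse case}\label{s6}

In this section $\bF$ is transverse and $Z_n=\Quot_Y(F,n)$. Put $r_+=\max(r,0)$ and
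\[
\sP_0(q)=\prod_{m\ge1}(1-q^m)^{-1},\qquad\sP_{\pm1}(q)=(1+q)^{-1},\qquad\sP_{\pm2}(q)=1+q,
\]
with $\sP_r(q)=1$ for $|r|\ge3$.

\subsection{The Behrend function}
Constructible functions on the schemes $\Sym^nY$ form a graded ring under pushforward along addition. So \eqref{power} also defines $A(q)^\psi$ for a constructible function $\psi$ on $Y$.

\begin{prop}\label{behrend}
We have
\[
\sum_{n\ge0}q^n\rho_*\nu_{Z_n}=\Mac((-1)^rq)^{r_+1_Y}\cdot\sP_r(q)^{1_\Sigma}.
\]
\end{prop}

\begin{proof}
Put $A_y(q)=\sum_m(\rho_*\nu_{Z_m})(my)\,q^m$. The charts show that $A_y$ depends only on $r$ and on whether $y\in\Sigma$. Write $A_y=A$ for $y\notin\Sigma$ and $A_y=AA'$ for $y\in\Sigma$. The charts also show that the value of $\rho_*\nu_{Z_n}$ at $\sum m_iy_i$ is the product of the values at the $m_iy_i$.

Regard functions on $\coprod_n\Sym^nY$ as power series in variables $q_y$, one for each $y\in Y$. Then $\sum_n\rho_*\nu_{Z_n}=\prod_yA_y(q_y)$. Taking logarithms gives
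\begin{equation}\label{factor}
\sum_nq^n\rho_*\nu_{Z_n}=A(q)^{1_Y}A'(q)^{1_\Sigma}.
\end{equation}
It remains to find $A$ and $A'$.

If $r\le0$, then $F$ is a line bundle on $\Sigma$, so $A=1$ and $Z_n=\Hilb^n\Sigma$. This scheme is smooth of dimension $n(2-|r|)$, or empty, so $\nu_{Z_n}=(-1)^{rn}$. Counting monomial ideals in $2-|r|$ variables gives $A'=\sP_r$.

Let $r>0$. By \cite[Theorem A]{BR}, the Behrend-weighted Euler characteristics of $\Quot_{\aff^3}(\oo^r,n)$ have generating series $\Mac((-1)^rq)^r$. This series is therefore $A$. We need $A'$ only for $r=1,2$, and may compute it in one example. Take a quintic $Y$ and a general map $\oo(-1)\to\oo^{r+1}$. Then $\Sigma$ is a plane quintic curve or a set of five points, so $\chi(\Sigma)\ne0$.

Let $F'$ be the cokernel of $\varphi^\vee$. For $Q$ of length $n$, the spaces $\Hom(F,Q)$ and $\Hom(F',Q^D)$ are the kernels of $\Hom(E_0,Q)\to\Hom(E_1,Q)$ and of its transpose. Hence
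\begin{equation}\label{homs}
\dim\Hom(F,Q)=rn+\dim\Hom(F',Q^D).
\end{equation}
In the Hall algebra, let $\mathfrak q_F$ be the class of $\coprod_n\Quot_Y(F,n)$. Let $\mathfrak p$ be the class of $\coprod_n\Quot_Y(F',n)$, mapped to $\fM$ by taking the dual of the quotient. Factoring maps through their images shows that $\mathfrak q_F*\one$ and $\one*\mathfrak p$ are the classes of the stacks of maps $F\to Q$ and $F'\to Q^D$. Over a suitable stratification of $\fM$, both stacks are vector bundles.

Let $\tau$ be the ring automorphism that multiplies the part of length $n$ by $[\aff^{rn}]$. Then \eqref{homs} gives $\mathfrak q_F*\one=\tau(\one*\mathfrak p)$, and likewise $\mathfrak q_{\oo^r}*\one=\tau(\one)$. So
\[
\mathfrak q_F=\mathfrak q_{\oo^r}*\big(\one*\tau(\mathfrak p)*\one^{-1}\big),
\]
and Proposition~\ref{hall} gives $I(\mathfrak q_F)=I(\mathfrak q_{\oo^r})I(\mathfrak p)$.

The map $\Quot_Y(E_0,n)\to\fM_n$ is smooth of relative dimension $e_0n$. Together with Proposition~\ref{model}(1), this shows that $\nu_{Z_n}$ is the pullback of $(-1)^{rn}\nu_\fM$. The same holds for the transverse complexes $\oo^r$ and $\bF^\vee[1]$, and $\nu_\fM$ is invariant under the automorphism $Q\mapsto Q^D$. Setting $t=(-1)^rq$ and integrating \eqref{factor}, we obtain
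\[
A^{\chi(Y)}(A')^{\chi(\Sigma)}=A^{\chi(Y)}\sP_{-r}^{\chi(\Sigma)}.
\]
Hence $A'=\sP_{-r}=\sP_r$.
\end{proof}

\subsection{Pushing forward the cone}
Fix $n$, and put $B=\Sym^nY$ and $Z=Z_n$. We compare $Z$ with the products $P=\Sigma_1\times\dots\times\Sigma_\ell$, where each $\Sigma_i$ is $Y$ or $\Sigma$. Given positive integers $m_i$ with sum $n$, define $\rho\colon P\to B$ by $\rho(y_1,\dots,y_\ell)=\sum m_iy_i$. Give $P$ the obstruction bundle
\[
Ob_P=(\Omega_{\Sigma_1}\otimes\omega^{-1})\boxplus\dots\boxplus(\Omega_{\Sigma_\ell}\otimes\omega^{-1}),
\]
with the zero section as its cone. Then $[P]^{\vir}=c_{\mathrm{top}}(Ob_P)\cap[P]$. We call $Z$ and these products \emph{test schemes}.

\begin{lem}\label{trace}
There is a morphism $\Omega_Y\to\sss\otimes\qq^D$ on $Y\times Z$ with the following property. For $U\subset Y$ affine and $g,h\in\oo(U)$, it sends $g\,dh$ to the $1$-form $\tr(g\,dh)$ on $\rho^{-1}(\Sym^nU)$. In the last expression, $g$ and $h$ are matrices in a local frame of $\vv$.
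\end{lem}

\begin{proof}
A change of frame adds a term $\tr(g[a,h])$, which vanishes because $g$ and $h$ commute. For the same reason $\tr(g\,d(hh'))=\tr(gh\,dh')+\tr(gh'\,dh)$. So the formula defines a map from $\Omega_Y(U)$ to the sections of $\Omega_Z=\pi_*(\sss\otimes\qq^D)$.

A derivation $\xi\in\Hom(\sss,\qq\otimes J)$ gives the extension of $\qq$ by $\qq\otimes J$ with cocycle $h\mapsto\xi h$. Multiplying $\xi$ by $u\in\oo(U)$ replaces this cocycle by $h\mapsto u\cdot\xi h$, up to a coboundary. Thus $\langle\tr(g\,dh),u\xi\rangle=\langle\tr(ug\,dh),\xi\rangle$, and the map is $\oo(U)$-linear. The resulting morphisms on the open sets $U\times\rho^{-1}(\Sym^nU)$ are compatible. These sets cover the support of $\qq$, so the morphisms glue.
\end{proof}

Let $\mathcal I\subset Y\times B$ be a thickening of the incidence locus $\{(y,b):y\in\supp b\}$ whose ideal annihilates $\qq$. It is finite over $B$. Choose a surjection
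\[
V\onto\mathcal G\coloneqq\pi_*\big((\Omega_Y\otimes\omega^{-1})|_{\mathcal I}\big)
\]
from a vector bundle on $B$. A vector $v\in V_b$ has a value $v(y)\in(\Omega_Y\otimes\omega^{-1})|_y$ at each $y\in\supp b$, and these values can be prescribed independently.

For each test scheme $P$ we have a map $\sigma\colon\rho^*V\to\rho^*\mathcal G\to Ob_P$. For $P=Z$ it is induced by the morphism of Lemma~\ref{trace}, tensored with $\omega^{-1}$. For a product it is $v\mapsto(m_iv(y_i)|_{T\Sigma_i})_i$. If $\omega$ is trivialized on $U$, then in both cases
\begin{equation}\label{exact}
\sigma(dh)=\rho^*d(\tr h)\qquad\text{for }h\in\oo(U),
\end{equation}
where $\tr h$ is the function $\sum m_iy_i\mapsto\sum m_ih(y_i)$ on $\Sym^nU$.

Let $\cL\subset V$ be the set of pairs $(b,v)$ such that, for all $y\in\supp b$,
\[
v(y)=0\ \text{ if }y\notin\Sigma,\qquad v(y)|_{T_y\Sigma}=0\ \text{ if }y\in\Sigma.
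\]
It is closed, since these conditions define a closed subset of the total space of $\Omega_Y\otimes\omega^{-1}$. Stratify $B$ by the multiplicities of the points on $\Sigma$ and off $\Sigma$, and take connected components. Over a stratum $\Theta$, the set $\cL$ is a subbundle $\cL_\Theta\subset V|_\Theta$ of corank $\dim\Theta$. So $\cL$ has pure dimension $\rk V$, and $A_{\rk V}(\cL)$ is freely generated by the closures of the $\cL_\Theta$.

\begin{lem}\label{support}
Let $z$ be a point of a test scheme, $b=\rho(z)$ and $v\in V_b$. If $\sigma(v)$ lies in the cone at $z$, then $(b,v)\in\cL$.
\end{lem}

\begin{proof}
For products this is immediate. For $Z$, take a chart at $b=\sum m_iy_i$. Let $w\in T_{y_i}Y$, and assume that $w$ is tangent to $\Sigma$ if $y_i\in\Sigma$. By Proposition~\ref{model}(3), translating the $i$-th factor along $w$ gives a vector field $\xi$ on $M'$ that is tangent to $Z$ and satisfies $\xi f=0$. This linear relation among the components of $df$ also holds on the normal cone, so $\langle\sigma(v),\xi\rangle=0$. On the $i$-th factor $\xi A_j=w_j\cdot\mathrm{id}$, and $\xi$ is zero on the other factors. So Lemma~\ref{trace} gives $\langle\sigma(v),\xi\rangle=m_i\langle v(y_i),w\rangle$.
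\end{proof}

For a test scheme $P$, choose a surjection $E\to Ob_P$ from a vector bundle such that $\sigma$ lifts to $\tilde\sigma\colon\rho^*V\to E$. A map of vector bundles is a local complete intersection morphism of total spaces, so it has a refined Gysin map. By Lemma~\ref{support}, pushing forward along $\rho^*V\to V$ defines a cycle
\[
\Lambda_V(P)\coloneqq\rho_*\tilde\sigma^![C_E]\in A_{\rk V}(\cL).
\]
It is independent of $(E,\tilde\sigma)$, because any two choices are quotients of a third, and $[C_E]$ is compatible with flat pullback along surjections.

The construction can be restricted to open subsets of $B$. It also applies to any bundle $V'$ with a map $\lambda\colon V'\to V$, and gives a class on $\lambda^{-1}\cL$. By the functoriality of Gysin maps and their compatibility with proper pushforward,
\begin{equation}\label{gysin}
\lambda^!\Lambda_V(P)=\Lambda_{V'}(P),\qquad0_V^!\Lambda_V(P)=\rho_*[P]^{\vir}.
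\end{equation}

\begin{prop}\label{key}
Let $P_k$ be finitely many test schemes and $a_k\in\QQ$. If $\sum a_k\rho_*\nu_{P_k}=0$ as a function on $B$, then $\sum a_k\rho_*[P_k]^{\vir}=0$ in $A_0(B)_\QQ$.
\end{prop}

\begin{proof}
By \eqref{gysin}, it suffices to show that the cycle
\[
\Lambda=\sum_ka_k\Lambda_V(P_k)=\sum_\Theta n_\Theta[\overline{\cL_\Theta}]
\]
is zero. Suppose not. Choose $\Theta$ of maximal dimension with $n_\Theta\ne0$, a general point $b\in\Theta$, and a chart at $b$ with coordinates $x\colon U\to\aff^3$. Trivialize $\omega$ on $U$ by $dx$.

Let $h_1,\dots,h_d$ be the monomials of degree at most $2n$ in a set of generators of $\oo(U)$. Their differentials span $\bigoplus_yT_y^*Y$ for every set of at most $n$ points $y\in U$. Polarized power sums generate the multisymmetric functions, so the functions $\tr h_j$ give a closed embedding $\Sym^nU\subset\aff^d$.

Choose an affine open set $A\subset\aff^d$ containing $b$, and put $B^\circ=A\cap\Sym^nU$. Take $A$ so small that the chart covers the preimage of $B^\circ$ in $Z$, the stratum $\Theta$ is closed in $B^\circ$, and $\Lambda=n_\Theta[\cL_\Theta]$ over $B^\circ$. From now on we work over $B^\circ$.

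Let $V'=T^*A|_{B^\circ}$. Send its $j$-th basis vector to the section $dh_j$ of $\mathcal G$. As $B^\circ$ is affine, this map lifts to $\lambda\colon V'\to V$. By the choice of the $h_j$, the map $\lambda$ is transverse to the subbundle $\cL_{\Theta'}$ over every stratum $\Theta'$. So $\lambda^{-1}\cL$ has dimension $d$, and
\[
\lambda^!\Lambda=n_\Theta[\lambda^{-1}\cL_\Theta]\ne0\quad\text{in }A_d(\lambda^{-1}\cL)_\QQ.
\]

On the other hand, embed $P_k$ over $A$ as a closed subscheme of $M=A\times\PP^m$, and let $g\colon M\to A$ be the projection. The form $dx$ identifies $Ob_{P_k}$ with $\Omega_{P_k}$, and the cone is \'etale locally critical. For $Z$ this is Proposition~\ref{model}(2); a product is the critical locus of the zero function. By \eqref{exact} we may take $E=\Omega_M|_{P_k}$ and $\tilde\sigma=dg$. Propositions~\ref{lagr} and~\ref{push} then give $\Lambda_{V'}(P_k)=\Ch(\rho_*\nu_{P_k})$. Hence
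\[
\lambda^!\Lambda=\Ch\Big(\sum_ka_k\rho_*\nu_{P_k}\Big)=0,
\]
a contradiction.
\end{proof}

\subsection{The formula}

\begin{theor}\label{transverse}
If $\bF$ is transverse and $\iota\colon\Sigma\into Y$ is the inclusion, then
\[
\sum_{n\ge0}q^n\rho_*[Z_n]^{\vir}=\Mac((-1)^rq)^{r_+c_3(T_Y\otimes\omega)}\cdot\sP_r(q)^{\iota_*c_{\mathrm{top}}(T_\Sigma\otimes\omega)}.
\]
\end{theor}

\begin{proof}
Expanding the exponentials in Proposition~\ref{behrend} writes $\rho_*\nu_{Z_n}$ as a rational linear combination of the functions $\rho_*1_P=(-1)^{\dim P}\rho_*\nu_P$, where $P$ runs over products. By Proposition~\ref{key}, the class $\rho_*[Z_n]^{\vir}$ is the same combination of the classes
\[
(-1)^{\dim P}\rho_*[P]^{\vir}=\prod_i\Delta_{m_i*}c_{\mathrm{top}}(T_{\Sigma_i}\otimes\omega).
\]
This is the expansion of the right side.
\end{proof}

\section{Computation of the virtual class in the general case}\label{s7}

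For a two-term complex $\bF$ of rank $r\ge0$, define $\delta(\bF)\in A_0(Y)$ by
\[
\delta(\bF)=\begin{cases}
0&r\ge3,\\
c_3(\bF)&r=2,\\
-c_3(\bF)-c_1(\bF)c_2(\bF)&r=1,\\
c_1(\bF)^3+c_1(\bF)c_2(Y)&r=0.
\end{cases}
\]
For $r<0$ put $\delta(\bF)=\delta(\bF^\vee[1])$.

\begin{lem}\label{delta}
If $\bF$ is transverse, then $\iota_*c_{\mathrm{top}}(T_\Sigma\otimes\omega)=\delta(\bF)$ in $A_0(Y)_\QQ$.
\end{lem}

\begin{proof}
Dualizing does not change $\Sigma$, so we may assume that $0\le r\le2$. For $r=2$, the Thom--Porteous formula gives $[\Sigma]=c_3(\bF)$.

For $r=1$ we have $\bF=I_\Sigma\otimes\det\bF$ and $T_\Sigma\otimes\omega=\det N_{\Sigma/Y}^\vee$. By Grothendieck--Riemann--Roch, $\iota_*c_1(N_{\Sigma/Y})=c_3(I_\Sigma)$. Finally $c_3(\bF\otimes\det\bF^{-1})=c_3(\bF)+c_1(\bF)c_2(\bF)$.

For $r=0$, the divisor $\Sigma$ has class $D=c_1(\bF)$. Put $K=c_1(\omega)$, so that $c_1(T_Y\otimes\omega)=2K$ and $c_2(T_Y\otimes\omega)=c_2(Y)+K^2$. The normal sequence gives
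\[
c_2(T_\Sigma\otimes\omega)=c_2(Y)+K^2-2K(D+K)+(D+K)^2=c_2(Y)+D^2.\qedhere
\]
\end{proof}

\begin{theor}\label{general}
For every two-term complex $\bF$ of rank $r\in\mathbb{Z}$,
\[
\sum_{n\ge0}q^n\rho_*[\Quot_Y(F,n)]^{\vir}_\bF=\Mac((-1)^rq)^{r_+c_3(T_Y\otimes\omega)}\cdot\sP_r(q)^{\delta(\bF)}.
\]
\end{theor}

\begin{proof}
Fix $n$, a presentation of $\bF$ and an ample line bundle $\oo(1)$. Put $X=\Quot_Y(E_0,n)$. For $k\ge0$ let $N_k$ and $W_k$ be the bundles on $X$ defined as in Section~\ref{s5}, with $E_1(-k)$ in place of $E_1$. For any complex $\bF_k=[E_1(-k)\to E_0]$, Definition~\ref{classdef} shows that the coefficient of $q^n$ on the left side is
\begin{equation}\label{poly}
\rho_*\big\{c_{e_1n}(N_k)\,c(W_k)^{-1}\cap\alpha_X\big\}_0.
\end{equation}
This does not depend on the differential of $\bF_k$.

In $K^0(Y)$ we have $[\oo(k)]=\sum_{j\le3}\binom kj([\oo(1)]-1)^j$, and $G\mapsto\pi_*(G\otimes\qq)$ is additive on vector bundles. So the Chern classes of $N_k$ and $W_k$ are polynomial in $k$. Hence \eqref{poly} is a polynomial in $k$ with coefficients in $A_0(\Sym^nY)_\QQ$. So is the coefficient of $q^n$ on the right side, because $\delta(\bF_k)$ is polynomial in $k$.

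For $k\gg0$ the bundle $E_1^\vee(k)\otimes E_0$ is globally generated. Among $e_0\times e_1$ matrices, those of corank one form a smooth locus of codimension $|r|+1$. Those of higher corank have codimension at least $2(|r|+2)>3$. By generic smoothness, a general map $E_1(-k)\to E_0$ meets the first locus transversally and avoids the second. It therefore defines a transverse complex.

By Theorem~\ref{classthm}(2), Theorem~\ref{transverse} and Lemma~\ref{delta}, the two polynomials agree for $k\gg0$. Hence they agree for $k=0$.
\end{proof}

\begin{rem}
For a sheaf $F$ of homological dimension at most one, $h^0(F^\vee[1])=\sheafext^1(F,\oo_Y)$, where $F^\vee$ is the derived dual. By Theorem~\ref{general}, the second factor in Theorem~\ref{main3} is the series of $F^\vee[1]$. This is a virtual version of the formula of Gholampour--Kool \cite[Theorem 1.1]{GK}.
\end{rem}

\begin{rem}\label{hd2}
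On $\PP^3$, let $C$ be a smooth conic and let $L,L'$ be skew lines. The sheaves $\oo_C$ and $\oo_L\oplus\oo_{L'}(-1)$ are locally cokernels of model (c), so all their Quot schemes have natural APOTs. For $n=1$ the Quot scheme is the support, and the obstruction bundle is its canonical bundle twisted by $\oo(4)$. The virtual degrees are $6$ and $4$.

Yet the two sheaves are connected by flat families of pure one-dimensional sheaves, which have homological dimension two. To see this, degenerate $C$ to a pair of lines $L\cup L''$, split the extension of $\oo_L$ by $\oo_{L''}(-1)$, and move $L''$ to $L'$. So no deformation invariant class for all sheaves of homological dimension at most two can agree with these natural theories.
\end{rem}

\appendix
\section{}

\begin{lem}\label{glue}
Suppose that two POTs on a scheme $Z$ have the same obstruction sheaf $Ob$ and the same obstruction classes. Then they are locally isomorphic, compatibly with the maps to $\mathbb{L}_Z$ and with the identity of $Ob$.
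\end{lem}

\begin{proof}
Near a point $z$, embed $Z$ with ideal $I$ in a smooth affine scheme $M$ of dimension $\dim T_zZ$. Then $\mathbb{L}_Z=[d\colon I/I^2\to\Omega_M|_Z]$, and $d$ vanishes at $z$. Using minimal complexes at $z$, write the two theories as
\[
(s_i,\mathrm{id})\colon[G_i^\vee\xrightarrow{ds_i}\Omega_M|_Z]\to[I/I^2\xrightarrow{d}\Omega_M|_Z],\qquad i=1,2.
\]
The surjections $G_i\to Ob$ are isomorphisms on the fibres at $z$. After shrinking, we may therefore identify $G_1=G_2=G$ over $Ob$.

The image of $s_i\in G\otimes I/I^2$ in $Ob\otimes I/I^2$ is the obstruction to extending $\mathrm{id}_Z$ to the subscheme defined by $I^2$. These two images agree. The sequence
\[
T_M|_Z\otimes I/I^2\xrightarrow{(ds_1)^\vee}G\otimes I/I^2\to Ob\otimes I/I^2\to0
\]
is exact, so $s_2=s_1+hds_1$ for some $h\colon\Omega_M|_Z\to I/I^2$. Then $(\mathrm{id},\mathrm{id}+dh)$ is a chain map from the first complex to the second. It is invertible near $z$ and induces the identity on $Ob$. It commutes with the maps to $\mathbb{L}_Z$ up to the homotopy $h$.
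\end{proof}

\begin{lem}\label{zerocycles}
If $F$ is a coherent sheaf of positive rank, then $\rho_*\colon A_0(\Quot_Y(F,n))_\QQ\to A_0(\Sym^nY)_\QQ$ is an isomorphism.
\end{lem}

\begin{proof}
Every stalk of $F$ has quotients of all finite lengths, so $\rho$ is surjective. Let $S\ne S'$ be kernels in the same fibre. Then $S/(S\cap S')$ and $S'/(S\cap S')$ have a common point $y$ in their supports. Choose $S\cap S'\subset S_-\subset S$ with $S/S_-\simeq\oo_y$, and $S\cap S'\subset S''\subset S'$ with $S''/(S\cap S')\simeq\oo_y$. Then $(S+S'')/S_-\simeq\oo_y^2$. The lines in this quotient give a $\PP^1$ in the fibre joining $S$ to $S_-+S''$, which has a larger intersection with $S'$. By induction, all points of a fibre are rationally equivalent.

Send $b\in\Sym^nY$ to the class of any point above it. Every curve in $\Sym^nY$ is dominated by a curve in the Quot scheme, so this rule respects rational equivalence up to torsion. It defines the inverse of $\rho_*$.
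\end{proof}

\end{document}
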